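\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\der}{{\mathrm d}}
\newcommand{\del}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\tg}{\widetilde{g}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[The ambient metric of a $pp$-wave]{The ambient metric of a $pp$-wave is conformal to a $pp$-wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leistner and Nurowski that determines the Fefferman-Graham ambient metric and the obstruction tensor of an $n$-dimensional $pp$-wave. The ambient metric is a $pp$-wave of signature $(2,n)$ divided by the square of a null coordinate, so its Ricci tensor can be read off from that of a $pp$-wave. Convergence in all odd dimensions follows from Cauchy's inequalities.
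\end{abstract}
\maketitle

\section{Introduction}

A \emph{$pp$-wave} of dimension $n\ge 3$ is a Lorentzian metric which, in local coordinates $(x^1,\dots,x^{n-2},u,r)$, has the form
\begin{equation}\label{pp}
g=\sum_{i=1}^{n-2}(\der x^i)^2+2\der u\,\big(\der r+h\,\der u\big),\qquad h=h(x^i,u).
\end{equation}
These metrics go back to Brinkmann \cite{brinkmann} and serve in general relativity as models of gravitational radiation. Their Ricci tensor is \emph{linear} in the profile $h$: it equals $-\D h\,\der u^2$, where $\D=\sum_{i=1}^{n-2}\del_i^2$.

The \emph{ambient metric} of Fefferman and Graham \cite{fg85,fg} encodes a conformal class in a Ricci-flat metric in two more dimensions. In even dimensions it can exist only if the \emph{obstruction tensor} $\mathcal O$ vanishes. Leistner and Nurowski \cite[Theorem 1]{ln} computed both objects for $pp$-waves. The aim of this note is a simpler proof of their result.

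\begin{theorem}[Leistner and Nurowski]\label{main}
Let $g$ be the $pp$-wave \eqref{pp} with $h$ real analytic, and put $p_k=\prod_{j=1}^k(2j-n)$. The class $[g]$ has an ambient metric if and only if either $n$ is odd, or $n=2s$ and $\D^sh=0$. It is then given by
\begin{equation}\label{formula}
\tg=2\der(t\rho)\der t+t^2\Big(g+2\sum_{k\ge1}\frac{\D^kh}{k!\,p_k}\,\rho^k\,\der u^2\Big).
\end{equation}
For odd $n$ the series converges near $\rho=0$ to a real analytic function, and for $n=2s$ the sum ends at $k=s-1$. For $n=2s$ and arbitrary $h$, the obstruction tensor is
\begin{equation}\label{ppobs}
\mathcal O=-\frac{1}{n-2}\,\D^sh\;\der u^2 .
\end{equation}
\end{theorem}

Two constants differ from the statement in the arXiv version of \cite{ln}. The factor $2$ in front of the sum is present in the proof given there, but is missing from the displayed theorem. Also, we normalise $\mathcal O$ as in \cite{fg}, whereas \cite{ln} drops the nonzero constant in \eqref{ppobs}.

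The work in Theorem \ref{main} lies in finding the Ricci tensor of a metric of the shape \eqref{formula}. In \cite{ln} this is done by computing all connection and curvature forms in an $(n+2)$-dimensional coframe. Anderson, Leistner and Nurowski \cite{aln} use the same computation in other signatures. The shortest earlier route we know is to insert the ansatz into the general nonlinear Fefferman-Graham system \cite[(3.17)]{fg}. This connection is pointed out in \cite{ln}, and it is developed for a large class of Walker metrics by Anderson, Leistner, Lischewski and Nurowski \cite{alln}. On that route one needs the curvature of a $pp$-wave, the general ambient curvature computation behind the system, and a check that its nonlinear terms and its two constraint equations drop out. As for convergence, \cite{ln} appeals to the general theory (see \cite{fg,kichenassamy}) and gives a direct argument for $n=3$ and entire $h$.

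Our observation is that $t^{-2}\tg$ is \emph{itself a $pp$-wave}, with an indefinite flat wave front on which $1/t$ is a \emph{null linear coordinate}. The curvature of a $pp$-wave and the classical formula for a conformal change therefore give $Ric(\tg)$ at once, and neither a coframe nor the Fefferman-Graham system is needed. We do not use the general existence or convergence theorems either. From ambient metric theory we quote only the two facts that give the statement its meaning: the ambient metric is unique, and $\mathcal O$ is well defined.

The rescaling by $t^{-2}$ and the coordinates $t\rho$ and $1/t$ are not new. Mars and S\'anchez-P\'erez \cite[Section 3.1]{ms} use them to attach a null infinity to any straight ambient metric. Dividing a $pp$-wave by the square of a \emph{spacelike} wave front coordinate is Siklos' construction of Einstein metrics \cite{siklos}, and Lemma \ref{ricci} below is a null analogue of it. The ansatz, the resulting linear equation and its power series solution are due to \cite{ln}, and our convergence proof extends their three-dimensional estimate.

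Section \ref{secfg} contains the definitions and Section \ref{secpp} the curvature of a $pp$-wave. Theorem \ref{main} is proved in Section \ref{secamb}, except for convergence, which is the subject of Section \ref{secconv}.

\section{The Fefferman-Graham ambient metric}\label{secfg}

Let $(M,g)$ be a Lorentzian manifold of dimension $n\ge3$. We write $t$ and $\rho$ for the coordinates on the first and last factor of $\rr^+\times M\times\rr$, and we call the maps $t\mapsto\lambda t$, $\lambda>0$, dilations.

\begin{definition}
A \emph{pre-ambient metric} for $[g]$ is a smooth metric $\tg$ of signature $(2,n)$ on a dilation invariant neighbourhood of $\mathcal Q=\{\rho=0\}$ which is homogeneous of degree $2$ under dilations and pulls back to $t^2g$ on $\mathcal Q$. As in \cite{ln}, we call $\tg$ an \emph{ambient metric} if, in addition, $Ric(\tg)=0$.
\end{definition}

\begin{theorem}[{\cite[Theorems 2.3 and 3.8]{fg}}]\label{fgthm}\mbox{}
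\begin{enumerate}
\item Up to a diffeomorphism near $\mathcal Q$ that commutes with dilations and fixes $\mathcal Q$ pointwise, any two ambient metrics for $[g]$ agree to infinite order along $\mathcal Q$ if $n$ is odd, and modulo $O(\rho^{n/2})$ if $n$ is even.
\item Let $n=2s$. Let $\tg$ be a pre-ambient metric with $Ric(\tg)=\rho^{s-1}S$, where $S$ is smooth and its pull-back to $\mathcal Q$ comes from a trace-free tensor on $M$. Then the obstruction tensor
\begin{equation}\label{obs}
\mathcal O=\frac{(-4)^{s-1}(s-1)!^2}{n-2}\;
\frac{Ric(\tg)}{\tg(t\del_t,t\del_t)^{s-1}}\bigg|_{TM,\ t=1,\ \rho=0}
\end{equation}
does not depend on the choice of $\tg$.
\end{enumerate}
\end{theorem}

An ambient metric satisfies the hypothesis of (2) with $S=0$, so its existence forces $\mathcal O=0$. The phrase ``the ambient metric'' is always understood in the sense of (1).

\section{$pp$-waves of any signature and their curvature}\label{secpp}

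The following formulae are classical. We include the proof because we need them for an indefinite wave front.

\begin{lemma}\label{wave}
Let $(\eta_{AB})$ be a constant invertible symmetric matrix with inverse $(\eta^{AB})$, let $F=F(y^A,u)$ be smooth, and let $\nabla$ be the Levi-Civita connection of
$$G=\eta_{AB}\,\der y^A\der y^B+2\der u\,(\der r+F\der u).$$
Then
$$\nabla\der y^A=\eta^{AB}\del_BF\;\der u^2,\qquad Ric(G)=-\eta^{AB}\del_A\del_BF\;\der u^2.$$
\end{lemma}

\begin{proof}
The only nonconstant coefficient of $G$ is $G_{uu}=2F$, so the only Christoffel symbols that can be nonzero are
$$\Gamma^A_{uu}=-\eta^{AB}\del_BF,\qquad \Gamma^r_{Au}=\Gamma^r_{uA}=\del_AF,\qquad \Gamma^r_{uu}=\del_uF.$$
This gives the first formula. With the coordinates ordered as $u,y^A,r$, all matrices $\Gamma_\mu=(\Gamma^\lambda_{\mu\kappa})_{\lambda,\kappa}$ are strictly lower triangular. Hence every trace in
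$$R_{\mu\nu}=\del_\lambda\Gamma^\lambda_{\mu\nu}-\del_\nu\operatorname{tr}\Gamma_\mu
+\Gamma^\lambda_{\mu\nu}\operatorname{tr}\Gamma_\lambda-\operatorname{tr}(\Gamma_\mu\Gamma_\nu)$$
vanishes. Since nothing depends on $r$, we are left with $R_{\mu\nu}=\del_A\Gamma^A_{\mu\nu}$.
\end{proof}

\section{The ambient metric as a rescaled $pp$-wave}\label{secamb}

Following \cite{ln}, we let the profile depend on $\rho$. For a smooth function $F=F(\rho,x^i,u)$ put
$$\tg_F=2\der(t\rho)\der t+t^2\Big(\sum_{i=1}^{n-2}(\der x^i)^2+2\der u\,(\der r+F\der u)\Big).$$
This is a pre-ambient metric for the $pp$-wave \eqref{pp} whenever $F|_{\rho=0}=h$.

\begin{lemma}\label{ricci}
$Ric(\tg_F)=(LF)\,\der u^2$, where $L=2\rho\,\del_\rho^2+(2-n)\del_\rho-\D$.
\end{lemma}

\begin{proof}
In the coordinates $v=t\rho$ and $w=1/t$ we have $\rho=vw$ and $\tg_F=w^{-2}G$, where
$$G=-2\der v\,\der w+\sum_{i=1}^{n-2}(\der x^i)^2+2\der u\,\big(\der r+F(vw,x^i,u)\,\der u\big).$$
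Lemma \ref{wave}, with $(y^A)=(v,w,x^i)$, gives
\begin{align*}
\nabla\der w&=-\del_vF\,\der u^2=-wF_\rho\,\der u^2,\\
Ric(G)&=(2\del_v\del_wF-\D F)\,\der u^2=(2\rho F_{\rho\rho}+2F_\rho-\D F)\,\der u^2.
\end{align*}
In dimension $n+2$ the formula for a conformal change \cite[1.159]{besse} reads
$$Ric(w^{-2}G)=Ric(G)+\frac nw\,\nabla\der w+\Big(\frac{\operatorname{tr}_G\nabla\der w}{w}-(n+1)\frac{|\der w|_G^2}{w^2}\Big)G.$$
The bracket vanishes because $\der u$ and $\der w$ are null. The other two terms add up to $(LF)\,\der u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a_0=h$ and $a_k=\D^kh/(k!\,p_k)$. This makes sense for all $k\ge1$ if $n$ is odd, and for $k\le s-1$ if $n=2s$. For these $k$,
$$L(a_k\rho^k)=k(2k-n)a_k\,\rho^{k-1}-\D a_k\,\rho^k=\D a_{k-1}\,\rho^{k-1}-\D a_k\,\rho^k,$$
while $La_0=-\D a_0$. For $F_m=\sum_{k=0}^ma_k\rho^k$ the sum telescopes:
\begin{equation}\label{telescope}
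LF_m=-\rho^m\D a_m .
\end{equation}

Let $n=2s$. Since $p_{s-1}=(-2)^{s-1}(s-1)!$, Lemma \ref{ricci} and \eqref{telescope} show that $\tg=\tg_{F_{s-1}}$, which is the metric \eqref{formula}, satisfies
\begin{equation}\label{even}
Ric(\tg)=-\frac{\rho^{s-1}\,\D^sh}{(-2)^{s-1}(s-1)!^2}\;\der u^2 .
\end{equation}
The tensor $\der u^2$ is trace-free and $\tg(t\del_t,t\del_t)=2\rho t^2$, so \eqref{obs} applies and yields \eqref{ppobs}. Thus no ambient metric, of whatever form, exists unless $\D^sh=0$. If $\D^sh=0$, then $\tg$ is an ambient metric by \eqref{even}.

Let $n$ be odd. By Proposition \ref{conv} below, $F=\sum_{k\ge0}a_k\rho^k$ converges to a real analytic function on a neighbourhood of $\rho=0$. As $F-F_m=O(\rho^{m+1})$, equation \eqref{telescope} gives $LF=O(\rho^m)$ for every $m$, and so $LF=0$. By Lemma \ref{ricci}, the metric $\tg_F$, which is \eqref{formula}, is an ambient metric.

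In both cases \eqref{formula} is the only ambient metric in the sense of Theorem \ref{fgthm}(1).
\end{proof}

\section{Convergence in odd dimensions}\label{secconv}

Each point of the domain of a real analytic function is the centre of a complex polydisc to which the function has a bounded holomorphic extension. The following statement therefore completes the proof.

\begin{proposition}\label{conv}
Let $n\ge 3$ be odd, and let $P_R\subset P_{2R}\subset\mathbb C^{n-1}$ be concentric open polydiscs of radii $R$ and $2R$. If $h$ is holomorphic and bounded on $P_{2R}$, then $\sum_k a_k\rho^k$ converges to a holomorphic function on $P_R\times\{|\rho|<R^2/(2n-4)\}$.
\end{proposition}

\begin{proof}
Let $|h|\le C$. The function $\D^kh$ is a sum of $(n-2)^k$ partial derivatives of $h$ of order $2k$. By Cauchy's inequalities each of them is bounded on $P_R$ by $C\,(2k)!\,R^{-2k}$. Hence, on $P_R$,
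$$|a_k|\le b_k:=\frac{C\,(n-2)^k\,(2k)!}{R^{2k}\,k!\,|p_k|},\qquad\text{and}\qquad
\frac{b_k}{b_{k-1}}=\frac{2n-4}{R^2}\cdot\frac{2k-1}{|2k-n|}\longrightarrow\frac{2n-4}{R^2}.$$
By the ratio test the series converges locally uniformly on the stated domain, so its sum is holomorphic.
\end{proof}

\end{document}
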